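\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Rosenthal inequalities for $U$-statistics]{Noncommutative Rosenthal inequalities for $U$-statistics of arbitrary order, down to $p=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L52, 46L53. Secondary: 46B70, 60B20, 60E15}
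\keywords{Noncommutative Rosenthal inequalities, $U$-statistics, Rademacher chaos, $K$-functionals, $\Phi$-moments}

\begin{abstract}
We prove noncommutative Rosenthal inequalities for symmetrized decoupled $U$-statistics of any order $d$ at the endpoint $p=0$. Every truncated moment $\tau[\min(|U|^2,\lambda^2)]$ is equivalent, with constants depending only on $d$, to an infimum over decompositions of the kernel into $3^d$ pieces of row, column and diagonal type. We deduce $\Phi$-moment inequalities for all $\Phi$ with indices in $(0,2)$, and $K$-closedness in $(L_p,L_2)$ for $0<p<2$. The variables may be classical, tensor independent or free.
\end{abstract}

\maketitle

\section{Introduction}

Moment inequalities for sums of independent variables are among the basic tools of noncommutative probability, with applications to random matrices and to the structure of noncommutative $L_p$-spaces. This paper is concerned with their multilinear versions for small exponents. The classical model is the decoupled $U$-statistic
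\begin{equation}\label{model}
U=\sum_{i_1,\dots,i_d}\eps_{1,i_1}\cdots\eps_{d,i_d}\,f_{i_1,\dots,i_d}(X_{1,i_1},\dots,X_{d,i_d}),
\end{equation}
where the variables $X_{k,i}$ and the random signs $\eps_{k,i}$ are all independent.

Let us first recall the scalar theory. For $d=1$, the moments of \eqref{model} were described by Rosenthal \cite{Ro} and by Johnson and Schechtman \cite{JS}. Klass and Nowicki \cite{KN} treated general moderate functions for $d=2$, and Gin\'e, Lata{\l}a and Zinn \cite{GLZ} treated $p$-th moments for all $d$. Rzeszut \cite{Rz} expressed the low moments as an infimum over decompositions of the kernel into $2^d$ pieces, and proved that the corresponding spaces are $K$-closed in $(L_1,L_2)$.

For operator coefficients, the starting point is the Khintchine inequality of Lust-Piquard and Pisier \cite{LPP}. Junge and Xu \cite{JX} proved that if $1<p<2$ and the $f_i$ are centered and independent with respect to a conditional expectation $\E$, then
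\begin{equation}\label{jx}
\Big\|\sum_i f_i\Big\|_p\simeq_p\inf\Big\{\Big\|\Big(\sum_i\E(a_ia_i^*)\Big)^{1/2}\Big\|_p+\Big(\sum_i\|b_i\|_p^p\Big)^{1/p}+\Big\|\Big(\sum_i\E(c_i^*c_i)\Big)^{1/2}\Big\|_p\Big\},
\end{equation}
the infimum running over $f_i=a_i+b_i+c_i$. Randrianantoanina and Wu \cite{RW} obtained the $\Phi$-moment form of \eqref{jx} for Orlicz functions with indices in $(1,2)$. Below $p=1$, the Khintchine inequality was established by Pisier and Ricard \cite{PR}, following \cite{Pi}, and was extended to symmetric spaces by Cadilhac \cite{Ca1,Ca2}. For independence over the scalars, see also \cite{JSZ}.

All the operator results just quoted concern $d=1$. For $p\ge1$, Rademacher chaos of higher order is handled by iteration and duality \cite{HP}. This approach breaks down for $p<1$. If one decomposes in one group of variables while freezing the others, the pieces depend nonlinearly on the frozen variables, and there is no bounded projection to restore multilinearity. As far as we know, it has remained open whether a Rosenthal inequality holds for operator-valued $U$-statistics of order $d\ge2$ when $p<1$. We prove that it does, and in fact that it holds at $p=0$.

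A kernel $f$ of order $d$ has $3^d$ \emph{flattenings} $f_{[\pi]}$, $\pi\in\{0,1,2\}^d$, obtained by treating each variable as in one of the three terms of \eqref{jx}. Writing $U(f)$ for the associated statistic, our results can be summarized as follows.

For every $\lambda>0$,
\begin{equation}\label{intro1}
\tau\big[\min(|U(f)|^2,\lambda^2)\big]\simeq_d\inf\Big\{\sum_\pi\tau\big[\min(|f^\pi_{[\pi]}|^2,\lambda^2)\big]:f=\sum_\pi f^\pi\Big\}.
\end{equation}

If the indices of $\Phi$ lie in $(0,2)$, then
\begin{equation}\label{intro2}
\tau\big[\Phi(|U(f)|)\big]\simeq_{\Phi,d}\inf\Big\{\sum_\pi\tau\big[\Phi(|f^\pi_{[\pi]}|)\big]:f=\sum_\pi f^\pi\Big\}.
\end{equation}
The precise statements are Theorems~\ref{main} and~\ref{Phi}. They allow noncommuting variables, and only pairwise independence is required within each group. The equivalence \eqref{intro1} computes the $K$-functional of $U(f)$ between the rank and the $L_2$-norm. It may be viewed as a quantitative counterpart of the recent algebraic theorem of Moshkovitz and Zhu \cite{MZ} comparing the commutative and partition ranks of matrices of multilinear forms. Neither their result nor their method is used here.

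Our proof treats all $d$ variables at once. We attach a positive weight to each flattening and choose the weights by minimizing a sum of logarithmic determinants. Such functionals are familiar from operator scaling \cite{Gu}, and changes of density and optimal decompositions play a central role in \cite{Pi,PR,Ca2}. The new ingredient is a hierarchy of costs for the flattenings. It forces a certain triangular matrix, built from the weights, to be almost isometric after the variables are inserted, and this gives a lower bound for the singular values of $U(f)$. To reach \eqref{intro2}, we use the technique of \cite{RW} of decomposing the terms of a discrete $J$-representation simultaneously for two exponents.

Section~2 fixes the notation. Section~3 contains a factorization formula and the second moment estimate on which the argument rests. We prove \eqref{intro1} in Section~4 and \eqref{intro2} in Section~5. The last section contains some comments and open problems.

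\section{Preliminaries}

\subsection{Truncated moments}
All von Neumann algebras carry normal faithful semifinite traces, denoted by $\tau$ when no confusion can arise. Rectangular matrices are regarded as corners of square ones. We refer to \cite{FK} for measurable operators, their singular values $\mu_t(x)$, and the inequality $\|x+y\|_p^p\le\|x\|_p^p+\|y\|_p^p$ for $0<p\le1$. We write $\rk(x)$ for the trace of the support of $x$, and set
\[
\rho(x)=\tau\big[\min(|x|^2,1)\big]=\int_0^\infty\min(\mu_t(x)^2,1)\,dt .
\]

\begin{lemma}\label{rho}
The functional $\rho$ has the following properties.
\begin{enumerate}[{\rm(i)}]
\item $\rho(x)=\min_z\{\rk(x-z)+\|z\|_2^2\}$.
\item $\rho(x_1+\dots+x_k)\le k\sum_j\rho(x_j)$, and $\rho(axb)\le\max(1,\|a\|^2\|b\|^2)\rho(x)$.
\item $\rho(x)\le\|x\|_p^p$ for $0<p\le2$, and $\rk(x)=\sup_{t>0}\rho(tx)$.
\item $\rho^{1/2}$ is $1$-Lipschitz on $L_2$.
\end{enumerate}
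\end{lemma}
\begin{proof}
In (i), the value $\rho(x)$ is attained at $z=x\chi_{[0,1]}(|x|)$, and it is minimal because $\mu_{t+\rk(x-z)}(x)\le\mu_t(z)$. Item (iv) and the first half of (ii) follow from (i). The rest is clear from the integral formula.
\end{proof}

\subsection{$U$-statistics and their flattenings}
The coefficient algebra is a von Neumann algebra $\N$ with a finite trace, which is not normalized. No constant below depends on $\tau(1)$. The results therefore apply to finitely supported coefficients in any semifinite algebra, in particular to matrices in the Schatten classes.

For $1\le k\le d$, let $\M_k$ be a von Neumann algebra with a normal faithful tracial state, and let $\M_{k,1},\dots,\M_{k,n}$ be unital von Neumann subalgebras. We assume that they are \emph{pairwise independent}:
\[
\tau(ab)=\tau(a)\tau(b),\qquad a\in\M_{k,i},\ b\in\M_{k,j},\ i\ne j .
\]
We also assume that each $\M_{k,i}$ is generated by an upward directed family of finite dimensional unital $*$-subalgebras. This is true of all abelian algebras and all matrix algebras. Let $\widetilde\M_k=L_\infty(\{\pm1\}^n)\overline\otimes\M_k$, with coordinate signs $\eps_{k,i}$, and put $\M=\N\overline\otimes\widetilde\M_1\overline\otimes\cdots\overline\otimes\widetilde\M_d$. Finally, let $\A_k=\bigoplus_i\M_{k,i}$ with the sum of the traces, and $H_k=L_2(\A_k)$.

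\begin{definition}
A \emph{kernel} is an element $f$ of $L_2(\N)\otimes_2H_1\otimes_2\cdots\otimes_2H_d$, that is, a family of operators $f_{\bi}\in L_2(\N\overline\otimes\M_{1,i_1}\overline\otimes\cdots\overline\otimes\M_{d,i_d})$ indexed by $\bi=(i_1,\dots,i_d)$. Its \emph{$U$-statistic} is
\[
U(f)=\sum_{\bi}\eps_{1,i_1}\cdots\eps_{d,i_d}f_{\bi}\in L_2(\M).
\]
\end{definition}

The map $U$ is an isometry. When $\M_{k,i}$ is generated by a random variable $X_{k,i}$, we recover \eqref{model} with operator-valued kernels.

Let $\Lambda=\{0,1,2\}^d$ with the coordinatewise order. We write $\sigma<\pi$ if $\sigma\le\pi$ and $\sigma\ne\pi$. The least element is $0$, the greatest is $\omega=(2,\dots,2)$, and $|\pi|=\sum_k\pi_k$. Fix orthonormal bases $(\xi_{k,\alpha})_\alpha$ of the spaces $H_k$, and let $e_{\alpha,\beta}$ denote matrix units.

\begin{definition}
For $\pi\in\Lambda$, the \emph{flattening} $f_{[\pi]}$ is obtained by applying to the factor $H_k$, for each $k$,
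\begin{itemize}
\item the row map $\xi_{k,\alpha}\mapsto e_{1,\alpha}$, if $\pi_k=0$;
\item the identity of $L_2(\A_k)$, if $\pi_k=1$;
\item the column map $\xi_{k,\alpha}\mapsto e_{\alpha,1}$, if $\pi_k=2$.
\end{itemize}
\end{definition}

Each map $f\mapsto f_{[\pi]}$ is a linear isometry into a noncommutative $L_2$-space. The singular values of $f_{[\pi]}$ do not depend on the bases, and they do not change if the $\M_{k,i}$ are replaced by subalgebras over which $f$ is defined. For $d=1$, the $L_p$-norms of the three flattenings are the three expressions in \eqref{jx}.

We call $f$ \emph{elementary} if it is bounded and is defined over finite dimensional subalgebras of the $\M_{k,i}$. Elementary kernels are dense in $L_2$. Throughout, $C_d$ denotes a constant depending only on $d$, whose value may vary, and similarly for other subscripts.

\section{Partial traces and some key inequalities}

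In this section we work with finite dimensional algebras $\M_{k,i}$, so that all operators involved are bounded and all traces are finite.

We begin with one group of variables and omit the index $k$. Letting $\A$ act on $H$ by left multiplication, we obtain a tower
\[
\B^0=\mathbb C\ \subset\ \B^1=\A\ \subset\ \B^2=B(H).
\]
Each algebra has its own natural trace, which the inclusions do not preserve. Put $\K^0=\mathbb C$, $\K^1=\mathbb C^n$ and $\K^2=H$. Define trace preserving unital $*$-homomorphisms $\iota^s:\B^s\to\widetilde\M\otimes B(\K^s)$ by
\[
\iota^0(a)=a,\qquad\iota^1(a)=\sum_ia_i\otimes e_{i,i},\qquad\iota^2(a)=1\otimes a .
\]
For $s\le t$, define $V^{st}\in\widetilde\M\otimes B(\K^t,\K^s)$ by
\[
V^{ss}=1,\qquad V^{01}=\sum_i\eps_i\otimes e_{1,i},\qquad V^{12}=\sum_{i,\alpha}(\xi_\alpha)_i\otimes e_{i,\alpha},\qquad V^{02}=V^{01}V^{12}.
\]
For $g\in\B^2$, the $(i,\alpha)$ entry of $V^{12}\iota^2(g)$ is $(g\xi_\alpha)_i$. It follows that
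\begin{equation}\label{intertwine}
\iota^s(a)V^{st}=V^{st}\iota^t(a),\qquad a\in\B^s,\ s\le t .
\end{equation}

We now take tensor products over $k$. For $\pi\in\Lambda$, let $\B_\pi=\N\otimes\bigotimes_k\B_k^{\pi_k}$, with trace $\tau_\pi$, and $\K_\pi=\bigotimes_k\K_k^{\pi_k}$. We obtain maps $\iota_\pi:\B_\pi\to\M\otimes B(\K_\pi)$ and, for $\sigma\le\pi$, operators $V_{\sigma\pi}\in\M\otimes B(\K_\pi,\K_\sigma)$. Set
\[
[g]_{\sigma\pi}=V_{\sigma\pi}\,\iota_\pi(g),\qquad g\in\B_\pi .
\]
For $g\in\B_\pi$, the norm $\|g\|_2$ is computed with $\tau_\pi$.

\begin{lemma}\label{factor}
Let $\nu\le\sigma\le\pi$, $a\in\B_\sigma$ and $g\in\B_\pi$. Then
\[
[ag]_{\nu\pi}=[a]_{\nu\sigma}[g]_{\sigma\pi}\qquad\text{and}\qquad\|[g]_{\sigma\pi}\|_2=\|g\|_2 .
\]
\end{lemma}
\begin{proof}
The first identity follows from \eqref{intertwine} and $V_{\nu\pi}=V_{\nu\sigma}V_{\sigma\pi}$. Tensor products of isometries are isometries, so it suffices to check the second for one group and $\N=\mathbb C$. Apart from the trivial case $\sigma=\pi$, the entries of $[g]_{01}$, $[g]_{12}$ and $[g]_{02}$ are $\eps_ig_i$, $(g\xi_\alpha)_i$ and $\sum_i\eps_i(g\xi_\alpha)_i$, respectively. In each case the squares of their $L_2$-norms add up to $\|g\|_2^2$.
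\end{proof}

Let $\mathsf e=1\otimes e_{1,1}\otimes\cdots\otimes e_{1,1}\in\B_\omega$. The map $f\mapsto f_{[\omega]}$ identifies the bounded kernels with $\B_\omega\mathsf e$, so $\B_\omega$ acts on kernels from the left. Directly from the definitions,
\begin{equation}\label{action}
(af)_{[\pi]}=af_{[\pi]}\quad(a\in\B_\pi),\qquad [f_{[\omega]}]_{0\omega}=(U(f),0,\dots,0).
\end{equation}
Moreover, $f_{[\pi]}f_{[\pi]}^*\in\B_\pi$. This already gives the easy half of our inequalities, which we state without any assumption on the dimensions.

\begin{lemma}\label{easy}
For every kernel $f$ and every $\pi\in\Lambda$, we have $\rho(U(f))\le\rho(f_{[\pi]})$ and $\rk(U(f))\le\rk(f_{[\pi]})$.
\end{lemma}
\begin{proof}
By Lemma~\ref{rho}(iii) and (iv), it is enough to prove the first inequality for elementary $f$. Let $q=\chi_{(1,\infty)}(f_{[\pi]}f_{[\pi]}^*)\in\B_\pi$. Since $[qf_{[\omega]}]_{0\omega}=[q]_{0\pi}[f_{[\omega]}]_{\pi\omega}$, the rank of $U(qf)$ is at most $\tau_\pi(q)$. Also $\|U((1-q)f)\|_2=\|(1-q)f_{[\pi]}\|_2$. Now apply Lemma~\ref{rho}(i).
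\end{proof}

For $\gamma\le\pi$, the \emph{partial trace} $T_\gamma:\B_\pi\to\B_\gamma$ is defined by
\[
\tau_\gamma(T_\gamma(a)b)=\tau_\pi(ab),\qquad b\in\B_\gamma .
\]
It is a positive $\B_\gamma$-bimodule map, and it is the tensor product of the corresponding maps for the individual groups.

\begin{proposition}\label{product}
Let $\pi,\pi'\in\Lambda$. There are operators $\Gamma_\gamma\in\M\otimes B(\K_{\pi'},\K_\pi)$, indexed by $\gamma\le\pi\wedge\pi'$, with the following properties.
\begin{enumerate}[{\rm(i)}]
\item For every $\sigma\le\pi\wedge\pi'$,
\[
V_{\sigma\pi}^*V_{\sigma\pi'}=\sum_{\sigma\le\gamma\le\pi\wedge\pi'}\Gamma_\gamma .
\]
In particular, $\Gamma_\pi=V_{\pi\pi'}$ if $\pi\le\pi'$.
\item If $g\in\B_\pi$, $h\in\B_{\pi'}$ and $W=\iota_\pi(g)^*\Gamma_\gamma\iota_{\pi'}(h)$, then
\[
\|W\|_1\le2^d\|g\|_2\|h\|_2,\qquad\|W\|_2^2\le2^d\,\tau_\gamma\big(T_\gamma(gg^*)T_\gamma(hh^*)\big).
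\]
\end{enumerate}
\end{proposition}

\begin{proof}
For one group and $t,u\in\{0,1,2\}$, put
\[
\Gamma^s=(V^{st})^*V^{su}-(V^{s+1,t})^*V^{s+1,u},\qquad s\le t\wedge u,
\]
where the second term is omitted if $s=t\wedge u$. Let $\Gamma_\gamma=\bigotimes_k\Gamma_k^{\gamma_k}$. Then (i) follows by telescoping. Since $\Gamma_\gamma$ is a signed sum of at most $2^d$ products $V_{\sigma\pi}^*V_{\sigma\pi'}$, the $L_1$-estimate follows from Lemma~\ref{factor} and the Cauchy--Schwarz inequality.

We prove the $L_2$-estimate first for $d=1$, with $(\pi,\pi',\gamma)=(t,u,s)$. If $s=t\le u$, then $W=[g^*h]_{tu}$, so
\[
\|W\|_2^2=\tau_u(gg^*hh^*)=\tau_t\big(gg^*T_t(hh^*)\big).
\]
The case $s=u\le t$ follows by taking adjoints.

Suppose now that $s<t\wedge u$. Let $g^{(i)}$ and $h^{(i)}$ be the $i$-th rows of $[g]_{1t}$ and $[h]_{1u}$. Their entries lie in $\N\otimes\M_i$, and
\[
G_i:=g^{(i)}g^{(i)*}=T_1(gg^*)_i,\qquad H_i:=h^{(i)}h^{(i)*}=T_1(hh^*)_i .
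\]
This is obvious for $t=1$. For $t=2$, it follows from $\tau_2(g^*ag)=\sum_\alpha\tau_1((g\xi_\alpha)^*a\,(g\xi_\alpha))$, where $a\in\N\otimes\A$. Let $\E$ be the expectation onto $\N$, applied entrywise.

If $s=0$, then $W=\sum_{i\ne j}\eps_i\eps_jg^{(i)*}h^{(j)}$. Orthogonality of the Walsh functions and pairwise independence give
\[
\|W\|_2^2\le2\sum_{i\ne j}\tau(G_iH_j)=2\sum_{i\ne j}\tau\big(\E(G_i)\E(H_j)\big)\le2\tau_0\big(T_0(gg^*)T_0(hh^*)\big).
\]
If $s=1$, then $t=u=2$ and $g^*h=\sum_i\E(g^{(i)*}h^{(i)})$. Hence
\[
W=\sum_i\big(g^{(i)*}h^{(i)}-\E(g^{(i)*}h^{(i)})\big).
\]
The summands are orthogonal, so $\|W\|_2^2\le\sum_i\tau(G_iH_i)=\tau_1(T_1(gg^*)T_1(hh^*))$.

For general $d$, note that $\|W\|_2^2=\tau(\iota_\pi(gg^*)\Gamma_\gamma\iota_{\pi'}(hh^*)\Gamma_\gamma^*)$. Let $\iota'$ and $\Gamma'$ denote the parts of these maps and operators that belong to the groups $k\ge2$. Apply the case $d=1$ in the first group to $\iota'(g)$ and $\Gamma'\iota'(h)$, with a matrix algebra over $\N\overline\otimes\widetilde\M_2\overline\otimes\cdots\overline\otimes\widetilde\M_d$ as coefficient algebra. If $T$ is the partial trace in the first group, we get
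\[
\|W\|_2^2\le2\tau\big(\iota'(T(gg^*))\,\Gamma'\,\iota'(T(hh^*))\,\Gamma'^*\big).
\]
This is an expression of the same form, with $d-1$ groups and coefficient algebra $\N\otimes\B_1^{\gamma_1}$. Induction completes the proof.
\end{proof}

\section{Rosenthal inequalities for truncated moments}

We return to the general setting of Section~2. The following is our main result. By homogeneity, it is the same as \eqref{intro1}.

\begin{theorem}\label{main}
For every kernel $f$,
\[
3^{-d}\rho(U(f))\le\inf\Big\{\sum_{\pi\in\Lambda}\rho(f^\pi_{[\pi]}):f=\sum_{\pi\in\Lambda}f^\pi\Big\}\le C_d\,\rho(U(f)).
\]
\end{theorem}

The first inequality follows from Lemmas~\ref{rho}(ii) and~\ref{easy}. We will prove the second in a stronger form, which also controls the size of the pieces.

\begin{theorem}\label{decomp}
There is a constant $K=K_d\ge2$ with the following property. If $f$ is a kernel, $m>0$ and $\rho(U(f))\le m$, then $f=h+\sum_{\pi\in\Lambda}f^\pi$, where
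\[
\|h\|_2^2\le Km,\qquad\sum_\pi\rk(f^\pi_{[\pi]})\le Km,\qquad\|f^\pi\|_2^2\le Km\exp(\|f\|_2^2/m).
\]
\end{theorem}

To deduce Theorem~\ref{main}, take $m=\rho(U(f))$, add $h$ to any one of the pieces, and use Lemma~\ref{rho}(i).

\begin{proof}[Proof of Theorem~\ref{decomp}]
$\bullet$ We first assume that $f$ is elementary, so that Section~3 applies. Let $0<\eta<1$ be a parameter, to be fixed in Step~4. Until then, the constants $C_d$ do not depend on $\eta$. Define the costs
\[
\kappa_\pi=\eta^{\,2^{2d-|\pi|}-1},\qquad\pi\in\Lambda .
\]
They increase with $|\pi|$, and $\kappa_\omega=1$. Moreover,
\begin{equation}\label{cost}
\kappa_\gamma\le\eta\,\kappa_\pi\kappa_{\pi'}\qquad\text{whenever }\gamma<\pi\text{ and }\gamma<\pi' .
\end{equation}

\medskip
\noindent Step 1. {\it Choosing the weights.} Put $x_\omega=f_{[\omega]}$ and $w_\omega=x_\omega x_\omega^*$. Consider a family $w=(w_\pi)_{\pi\ne\omega}$ of positive operators $w_\pi\in\B_\pi$, and let $x_\pi=w_\pi^{1/2}$ for $\pi\ne\omega$. For every $\pi\in\Lambda$, define the following elements of $\B_\pi$:
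\begin{gather*}
A_\pi=1+\sum_{\sigma<\pi}w_\sigma,\qquad B_\pi=A_\pi+w_\pi,\\
v_\pi=1+x_\pi^*A_\pi^{-1}x_\pi,\qquad y_\pi=A_\pi^{-1}x_\pi v_\pi^{-1/2}.
\end{gather*}
The identity $B_\pi^{-1}=A_\pi^{-1}-A_\pi^{-1}x_\pi v_\pi^{-1}x_\pi^*A_\pi^{-1}$ gives
\begin{equation}\label{ids}
y_\pi y_\pi^*=A_\pi^{-1}-B_\pi^{-1},\qquad y_\pi^*A_\pi y_\pi=x_\pi^*B_\pi^{-1}x_\pi=1-v_\pi^{-1}.
\end{equation}
Set $r_\pi=\tau_\pi(1-v_\pi^{-1})$ and $r=r_\omega$. Our goal is to choose $w$ so that $r\le C_dm$.

Let $\ell(w)=\max(1,\max_{\pi\ne\omega}\|w_\pi\|)$, and consider
\[
F(w)=\sum_{\pi\in\Lambda}\kappa_\pi\tau_\pi(\log B_\pi-\log A_\pi)+m\log\ell(w).
\]
All terms are nonnegative, and $F(0)\le\|f\|_2^2$. The function $F$ is continuous for the complete metric $\operatorname{dist}(w,w')=\max_\pi\|w_\pi-w'_\pi\|$. Ekeland's variational principle \cite{Ek} provides, for any $\epsilon>0$, a point $w$ such that
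\begin{equation}\label{ekeland}
F(w)\le F(0),\qquad F(w')\ge F(w)-\epsilon\operatorname{dist}(w,w')\quad\text{for all }w' .
\end{equation}
We fix such a $w$ for $\epsilon=m\exp(-\|f\|_2^2/m)$ and write $\ell=\ell(w)$. Then
\begin{equation}\label{ell}
\ell\le\exp(\|f\|_2^2/m),\qquad\epsilon\ell\le m .
\end{equation}

For $\gamma\ne\omega$, put
\[
Z_\gamma=\sum_{\pi>\gamma}\kappa_\pi T_\gamma(y_\pi y_\pi^*),\qquad D_\gamma=(Z_\gamma-\kappa_\gamma B_\gamma^{-1})_+ .
\]
By \eqref{ids}, the derivative of the first sum in $F$ with respect to $w_\gamma$, in a self-adjoint direction $b\in\B_\gamma$, equals $\tau_\gamma(b(\kappa_\gamma B_\gamma^{-1}-Z_\gamma))$. We test \eqref{ekeland} in two ways, letting $s\downarrow0$ each time.

First replace $w_\gamma$ by $w_\gamma+s\ell q$, where $q$ is the support of $D_\gamma$. This multiplies $\ell(w)$ by at most $1+s$, so $0\le-\ell\tau_\gamma(D_\gamma)+m+\epsilon\ell$. Hence
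\begin{equation}\label{excess}
\ell\,\tau_\gamma(D_\gamma)\le2m .
\end{equation}
Next replace $w_\gamma$ by $(1-s)w_\gamma$, which does not increase $\ell(w)$. Using \eqref{ids} and $w_\gamma\le A_\pi$ for $\pi>\gamma$, we obtain
\[
\kappa_\gamma r_\gamma\le\tau_\gamma(w_\gamma Z_\gamma)+m\le\sum_{\pi>\gamma}\kappa_\pi r_\pi+m .
\]
Downward induction on $|\gamma|$ now yields
\begin{equation}\label{ranks}
\kappa_\gamma r_\gamma\le C_d(r+m),\qquad\gamma\in\Lambda .
\end{equation}

\medskip
\noindent Step 2. {\it A triangular matrix.} Adjoin to $\Lambda$ a new least element $\bot$, with the convention that $[g]_{\bot\pi}=[g]_{0\pi}$. For $\pi\in\Lambda$ and $\sigma\le\pi$, define $g_{\sigma\pi}\in\B_\pi$ by
\[
g_{\bot\pi}=y_\pi,\qquad g_{\sigma\pi}=-x_\sigma y_\pi\quad(\bot<\sigma<\pi),\qquad g_{\pi\pi}=v_\pi^{-1/2}.
\]
Since $A_\pi y_\pi=x_\pi v_\pi^{-1/2}$, we have
\begin{equation}\label{linear}
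g_{\bot\pi}=\sum_{\bot<\sigma\le\pi}x_\sigma g_{\sigma\pi}.
\end{equation}
We also have the orthogonality relations
\begin{equation}\label{orth}
\sum_{\bot\le\sigma\le\pi}g_{\sigma\pi}^*g_{\sigma\pi'}=\delta_{\pi\pi'}1,\qquad\pi\le\pi' .
\end{equation}
Indeed, for $\pi=\pi'$ the sum is $y_\pi^*A_\pi y_\pi+v_\pi^{-1}=1$. For $\pi<\pi'$ it is $(y_\pi^*A_\pi-v_\pi^{-1/2}x_\pi)y_{\pi'}=0$.

Let $M$ be the block matrix with rows indexed by $\Lambda\cup\{\bot\}$ and columns indexed by $\Lambda$, whose $(\sigma,\pi)$ entry is $[g_{\sigma\pi}]_{\sigma\pi}$ if $\sigma\le\pi$, and zero otherwise. Put $E=M^*M-1$.

Expand the $(\pi,\pi')$ entry of $M^*M$ by Proposition~\ref{product}(i). If $\pi\le\pi'$, then by \eqref{intertwine} and \eqref{orth} the terms with $\gamma=\pi$ add up to
\[
\Big[\sum_{\bot\le\sigma\le\pi}g_{\sigma\pi}^*g_{\sigma\pi'}\Big]_{\pi\pi'}=\delta_{\pi\pi'}1 .
\]
The case $\pi'\le\pi$ is symmetric. In every remaining term, including all terms for incomparable $\pi$ and $\pi'$, the index $\gamma$ lies strictly below both $\pi$ and $\pi'$. Consequently, each entry of $E$ is a sum of at most $C_d$ operators of the form
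\begin{equation}\label{term}
\iota_\pi(ay_\pi)^*\,\Gamma_\gamma\,\iota_{\pi'}(ay_{\pi'}),\qquad\gamma<\pi,\quad\gamma<\pi',
\end{equation}
where $a=1$ or $a=x_\sigma$ for some $\sigma\le\gamma$.

\medskip
\noindent Step 3. {\it The matrix $M$ is almost isometric.} We claim that $E=E_1+E_2$ with
\begin{equation}\label{delta}
\delta:=\|E_1\|_1+\|E_2\|_2^2\le C_d\,\eta\,(r+m)+C_{d,\eta}\sqrt{m(r+m)} .
\end{equation}
It suffices to split each operator \eqref{term} in this way. Write $g=ay_\pi$, $g'=ay_{\pi'}$ and $\theta=\kappa_\gamma/\kappa_\pi$. Since $a^2\le A_{\pi'}$, we get from \eqref{ids} and \eqref{ranks} that
\[
\|g'\|_2^2\le r_{\pi'}\le C_d(r+m)/\kappa_{\pi'} .
\]
Since $a\in\B_\gamma$ and $a^2\le B_\gamma$, we have $aB_\gamma^{-1}a\le1$, and therefore
\[
T_\gamma(gg^*)\le\kappa_\pi^{-1}aZ_\gamma a\le\theta+\kappa_\pi^{-1}aD_\gamma a .
\]
As $\|a\|^2\le\ell$, inequality \eqref{excess} gives $\tau_\gamma(aD_\gamma a)\le2m$. Let $q=\chi_{(2\theta,\infty)}(T_\gamma(gg^*))$. Then
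\[
\|qg\|_2^2=\tau_\gamma(qT_\gamma(gg^*))\le\theta\tau_\gamma(q)+2m/\kappa_\pi\le\tfrac12\|qg\|_2^2+2m/\kappa_\pi ,
\]
so $\|qg\|_2^2\le4m/\kappa_\pi$. By Proposition~\ref{product}(ii), the contribution of $qg$ to \eqref{term} has $L_1$-norm at most $C_{d,\eta}\sqrt{m(r+m)}$.

On the other hand, $T_\gamma((1-q)gg^*(1-q))\le2\theta$. By Proposition~\ref{product}(ii) and \eqref{cost}, the squared $L_2$-norm of the contribution of $(1-q)g$ is at most
\[
2^{d+1}\theta\|g'\|_2^2\le C_d\frac{\kappa_\gamma}{\kappa_\pi\kappa_{\pi'}}(r+m)\le C_d\,\eta\,(r+m).
\]
This proves \eqref{delta}.

\medskip
\noindent Step 4. {\it Estimating $r$.} Delete the row $\omega$ of $M$, whose only nonzero entry is $\iota_\omega(v_\omega^{-1/2})$. Write the remaining matrix as $(P\ \ Q)$, where $Q$ is the column $\omega$. Then $P^*P-1$, $P^*Q$ and $Q^*Q-1+\iota_\omega(v_\omega^{-1})$ are blocks of $E$. By Lemma~\ref{factor} and \eqref{ids}, $\|Q\|_2^2=r$.

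Let $R$ and $R'$ be the parts of $P$ and $Q$ lying in the rows $\Lambda\setminus\{\omega\}$. The square matrix $R$ is triangular with invertible diagonal entries, so it is invertible. Let $X$ be the row $([x_\sigma]_{0\sigma})_{\sigma\in\Lambda\setminus\{\omega\}}$, and let $G=[x_\omega]_{0\omega}\iota_\omega(v_\omega^{-1/2})$. By \eqref{linear} and Lemma~\ref{factor},
\[
P=\begin{pmatrix}XR\\R\end{pmatrix},\qquad Q=\begin{pmatrix}XR'+G\\R'\end{pmatrix}=PR^{-1}R'+\begin{pmatrix}G\\0\end{pmatrix}.
\]
Here the hypothesis enters: $\rho(G)\le\rho(U(f))\le m$, by \eqref{action}.

Let $P=u|P|$ be the polar decomposition. Since $(1-uu^*)P=0$, we have $\rho((1-uu^*)Q)\le m$. Let $q=\chi_{[0,1/2)}(|P|)$. On the range of $q$ we have $|P^*P-1|\ge3/4$, so $\rk(uqu^*Q)\le\tau(q)\le2\rho(E)$. Finally,
\[
u(1-q)u^*Q=u(1-q)|P|^{-1}P^*Q,
\]
and so $\rho(u(1-q)u^*Q)\le4\rho(E)$. Lemma~\ref{rho} gives $\rho(E)\le2\delta$ and hence
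\[
\rho(Q)\le3\big(m+2\rho(E)+4\rho(E)\big)\le3m+36\delta .
\]

To pass from $\rho(Q)$ to $\|Q\|_2^2$, let $q'=\chi_{(1,\infty)}(Q^*Q)$. Since $Q^*Q\le1+E_{\omega\omega}$,
\[
\tau(q'Q^*Q)\le\tau(q')+\|E_1\|_1+\tau(q')^{1/2}\|E_2\|_2\le2\tau(q')+\delta .
\]
It follows that
\[
r=\|Q\|_2^2\le2\rho(Q)+\delta\le6m+73\delta .
\]
We now fix $\eta$, depending only on $d$, so that $73C_d\eta\le1/2$ for the constant $C_d$ in \eqref{delta}. Then $r+m\le14m+C_d\sqrt{m(r+m)}$, which implies $r\le C_dm$. By \eqref{ranks},
\begin{equation}\label{allranks}
r_\pi\le C_dm,\qquad\pi\in\Lambda .
\end{equation}

\medskip
\noindent Step 5. {\it Constructing the decomposition.} Put $q_\pi=\chi_{(2,\infty)}(v_\pi)$ and $t_\pi=v_\pi^{1/2}(1-q_\pi)$. Then $\tau_\pi(q_\pi)\le2r_\pi$ and $\|t_\pi\|\le\sqrt2$. From $x_\pi=A_\pi y_\pi v_\pi^{1/2}$, we obtain
\begin{equation}\label{recursion}
x_\pi=x_\pi q_\pi+y_\pi t_\pi+\sum_{\sigma<\pi}x_\sigma\cdot(x_\sigma y_\pi t_\pi),
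\end{equation}
where $\sigma$ runs over $\Lambda$. By \eqref{ids}, the operators $y_\pi$ and $x_\sigma y_\pi$, $\sigma<\pi$, are contractions. For $\pi=\omega$, their $L_2$-norms are at most $r^{1/2}$.

Start from \eqref{recursion} with $\pi=\omega$, and substitute \eqref{recursion} repeatedly for the leading factors $x_\sigma$. The index decreases strictly at each substitution, so the process stops and gives
\[
x_\omega=x_\omega q_\omega+c+\sum_{\sigma<\omega}x_\sigma q_\sigma c_\sigma .
\]
Each of the operators $c,c_\sigma\in\B_\omega$ is a sum of at most $C_d$ terms. Each term is an operator of norm at most $C_d$ times $y_\omega t_\omega$ or some $x_\nu y_\omega t_\omega$. Thus $\|c\|_2^2$ and $\|c_\sigma\|_2^2$ are at most $C_dr$.

Multiply the last identity on the right by $\mathsf e$, and define kernels by
\[
h_{[\omega]}=c\,\mathsf e,\qquad f^\omega_{[\omega]}=x_\omega q_\omega\mathsf e,\qquad f^\sigma_{[\omega]}=x_\sigma q_\sigma c_\sigma\mathsf e\quad(\sigma<\omega).
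\]
Then $f=h+\sum_\pi f^\pi$ and $\|h\|_2^2\le C_dm$. By \eqref{action} and \eqref{allranks},
\[
\rk(f^\pi_{[\pi]})\le\tau_\pi(q_\pi)\le C_dm .
\]
Finally, $\|f^\omega\|_2\le\|f\|_2$, and $\|f^\sigma\|_2^2\le C_d\ell m$ for $\sigma<\omega$. In view of \eqref{ell}, this proves the theorem for elementary kernels.

\smallskip
$\bullet$ Now let $f\ne0$ be arbitrary. Choose an elementary kernel $f'$ with $\|f-f'\|_2^2\le\min(m,\|f\|_2^2)$. Then $\rho(U(f'))\le4m$ and $\|f'\|_2^2/(4m)\le\|f\|_2^2/m$. Apply the first case to $f'$ and $4m$, add $f-f'$ to $h$, and enlarge $K$.
\end{proof}

The infimum in Theorem~\ref{main} depends only on the individual algebras $\M_{k,i}$, and not on their relative position in $\M_k$. This has the following consequence.

\begin{corollary}
Let $U(f)$ and $U'(f)$ be formed from the same kernel with two pairwise independent realizations of the algebras $\M_{k,i}$, for instance the tensor one and the free one. If $\Phi$ is continuous and nondecreasing, $\Phi(0)=0$, and $\Phi(\sqrt t)$ is concave, then
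\[
\tau[\Phi(|U(f)|)]\simeq_d\tau[\Phi(|U'(f)|)].
\]
\end{corollary}
\begin{proof}
The function $\Phi(t)$ is a nonnegative multiple of $t^2$ plus an integral of the functions $\min(t^2,\lambda^2)$ against a positive measure. Integrate \eqref{intro1}.
\end{proof}

We also obtain $K$-closedness. For scalar kernels and $p=1$, this is due to Rzeszut \cite{Rz}.

\begin{corollary}
Let $0<p<2$ and $t>0$. If $U(f)=x+y$ with $x\in L_p(\M)$ and $y\in L_2(\M)$, then $f=g+h$ for some kernels $g$ and $h$ with
\[
\|U(g)\|_p+t\|U(h)\|_2\le C_{p,d}\big(\|x\|_p+t\|y\|_2\big).
\]
\end{corollary}
\begin{proof}
We may assume $f\ne0$. Define $m$ by $m^{1/p-1/2}=t$, and let $\lambda=m^{-1/p}(\|x\|_p+t\|y\|_2)$. By Lemma~\ref{rho}, $\rho(U(f/\lambda))\le4m$. Theorem~\ref{decomp} and Lemma~\ref{easy} give $f=g+h$ with $\rk(U(g))\le4Km$ and $\|h\|_2^2\le4K\lambda^2m$. This is the required bound for $t\|U(h)\|_2$. If $q$ is the right support of $U(g)$, then $U(g)=xq+(y-U(h))q$. By H\"older's inequality, the second term has $L_p$-norm at most $C_{p,d}\,t\,\|y-U(h)\|_2$.
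\end{proof}

\section{$\Phi$-moments and noncommutative Khintchine inequalities for chaos}

For $0<a\le b<2$, let $\mathcal O(a,b)$ be the class of functions $\Phi:[0,\infty)\to[0,\infty)$ such that $\Phi(0)=0$, $\Phi(t)/t^a$ is nondecreasing, and $\Phi(t)/t^b$ is nonincreasing. Convexity is not assumed. Up to equivalence, these classes contain all nondecreasing functions whose Matuszewska--Orlicz indices lie in $(0,2)$.

\begin{theorem}\label{Phi}
Let $0<a\le b<2$ and let $f$ be a kernel. For every decomposition $f=\sum_\pi f^\pi$ and every $\Phi\in\mathcal O(a,b)$,
\[
\tau[\Phi(|U(f)|)]\le C_{a,b,d}\sum_\pi\tau[\Phi(|f^\pi_{[\pi]}|)].
\]
Conversely, there is a single decomposition $f=\sum_\pi f^\pi$ such that, for all $\Phi\in\mathcal O(a,b)$,
\[
\sum_\pi\tau[\Phi(|f^\pi_{[\pi]}|)]\le C_{a,b,d}\,\tau[\Phi(|U(f)|)].
\]
\end{theorem}

The proof depends on the following simultaneous decomposition. This is where the last estimate of Theorem~\ref{decomp} is needed.

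\begin{lemma}\label{simul}
Let $0<p\le1$ and $\lambda,m>0$. Suppose that $g$ is a kernel with $\rk(U(g))\le m$ and $\|g\|_2^2\le\lambda^2m$. Then $g=\sum_\pi g^\pi$, where
\[
\|g^\pi_{[\pi]}\|_p^p\le C_{p,d}\,\lambda^pm,\qquad\|g^\pi\|_2^2\le C_{p,d}\,\lambda^2m .
\]
\end{lemma}
\begin{proof}
Choose $0<\beta<1$ with $\beta^p(K+1)\le1/2$. Put $\lambda_j=\beta^j\lambda$, $m_j=(K+1)^jm$ and $g_0=g$. We construct kernels $g_j$ such that
\[
\rk(U(g_j))\le m_j,\qquad\|g_j\|_2^2\le\lambda_j^2m_j .
\]
Given $g_j$, apply Theorem~\ref{decomp} to $g_j/\lambda_{j+1}$ and $m_j$. We obtain $g_j=g_{j+1}+\sum_\pi g_j^\pi$ with
\[
\|g_{j+1}\|_2^2\le K\lambda_{j+1}^2m_j,\qquad\sum_\pi\rk\big((g_j^\pi)_{[\pi]}\big)\le Km_j,\qquad\|g_j^\pi\|_2^2\le Ke^{1/\beta^2}\lambda_j^2m_j .
\]
By Lemma~\ref{easy}, $\rk(U(g_{j+1}))\le m_j+Km_j=m_{j+1}$, so the induction continues. H\"older's inequality gives $\|(g_j^\pi)_{[\pi]}\|_p^p\le C_{p,d}\lambda_j^pm_j$. Since $\lambda_j^pm_j\le2^{-j}\lambda^pm$ and $\lambda_j^2m_j\le2^{-j}\lambda^2m$, we have $g_j\to0$ in $L_2$, and the kernels $g^\pi=\sum_jg_j^\pi$ have the required properties.
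\end{proof}

\begin{proof}[Proof of Theorem~\ref{Phi}]
Summing two geometric series shows that, for $\Phi\in\mathcal O(a,b)$ and $s\ge0$, we have $\sum_{k\in\mathbb Z}\Phi(2^k)\min(4^{-k}s^2,1)\simeq_{a,b}\Phi(s)$. Hence, for every measurable operator $x$,
\begin{equation}\label{dyadic}
\tau[\Phi(|x|)]\simeq_{a,b}\sum_{k\in\mathbb Z}\Phi(2^k)\rho(2^{-k}x).
\end{equation}
The first assertion follows from \eqref{dyadic} and the first inequality of Theorem~\ref{main}.

For the converse, assume $f\ne0$ and put $m_\nu=\rho(2^{-\nu}U(f))$. This sequence is nonincreasing and bounded by $\tau(1)$, and $4^\nu m_\nu\to\|f\|_2^2$ as $\nu\to\infty$. Choose $\nu_0$ with $\|f\|_2^2\le2\cdot4^{\nu_0}m_{\nu_0}$, and set $h_{\nu_0}=f$. For $\nu<\nu_0$, apply Theorem~\ref{decomp} to $2^{-\nu}f$. Together with Lemma~\ref{easy}, this gives kernels $h_\nu$, $\nu\le\nu_0$, with
\[
\|h_\nu\|_2^2\le K4^\nu m_\nu,\qquad\rk(U(f-h_\nu))\le Km_\nu .
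\]
The differences $g_\nu=h_{\nu+1}-h_\nu$ satisfy $f=\sum_{\nu<\nu_0}g_\nu$ in $L_2$, and
\[
\|g_\nu\|_2^2\le10K4^\nu m_\nu,\qquad\rk(U(g_\nu))\le2Km_\nu .
\]

Let $p=a/2$ and $q=(b+2)/2$. By Lemma~\ref{simul}, $g_\nu=\sum_\pi g_\nu^\pi$, where the flattenings $z_\nu^\pi=(g_\nu^\pi)_{[\pi]}$ satisfy
\[
\|z_\nu^\pi\|_p^p\le C_{a,d}\,2^{\nu p}m_\nu,\qquad\|z_\nu^\pi\|_2^2\le C_{a,d}\,4^\nu m_\nu .
\]
Put $g_\nu^\pi=0$ for $\nu\ge\nu_0$. The series $f^\pi=\sum_\nu g_\nu^\pi$ converge absolutely in $L_2$, and $f=\sum_\pi f^\pi$. This decomposition does not depend on $\Phi$. For $k\in\mathbb Z$, Lemma~\ref{rho} and the Cauchy--Schwarz inequality give
\begin{align*}
\rho(2^{-k}f^\pi_{[\pi]})&\le2\Big\|2^{-k}\sum_{\nu>k}z_\nu^\pi\Big\|_p^p+2\Big\|2^{-k}\sum_{\nu\le k}z_\nu^\pi\Big\|_2^2\\
&\le C_{a,b,d}\Big(\sum_{\nu>k}2^{(\nu-k)p}m_\nu+\sum_{\nu\le k}2^{(\nu-k)q}m_\nu\Big).
\end{align*}
We have $\Phi(2^k)\le2^{(k-\nu)a}\Phi(2^\nu)$ for $k<\nu$, and $\Phi(2^k)\le2^{(k-\nu)b}\Phi(2^\nu)$ for $k\ge\nu$. Since $p<a$ and $b<q$, it follows that
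\[
\sum_k\Phi(2^k)\rho(2^{-k}f^\pi_{[\pi]})\le C_{a,b,d}\sum_\nu\Phi(2^\nu)m_\nu .
\]
Applying \eqref{dyadic} to both sides finishes the proof.
\end{proof}

As an illustration, take $\M_{k,i}=\mathbb C$, so that a kernel is a family $x=(x_{\bi})$ in $L_2(\N)$. For $S\subseteq\{1,\dots,d\}$, let $x_{(S)}$ be the matrix with entries $x_{\bi}$, whose rows are indexed by $(i_k)_{k\in S}$ and whose columns are indexed by $(i_k)_{k\notin S}$. The theorem of Pisier and Ricard \cite{PR} is the case $d=1$ of the next statement.

\begin{corollary}
For $0<p<2$,
\[
\Big\|\sum_{\bi}\eps_{1,i_1}\cdots\eps_{d,i_d}\,x_{\bi}\Big\|_p\simeq_{p,d}\inf\Big\{\sum_S\|x^S_{(S)}\|_p:x=\sum_Sx^S\Big\}.
\]
The equivalence \eqref{intro1} likewise holds with these $2^d$ matrices in place of the $3^d$ flattenings.
\end{corollary}
\begin{proof}
The matrices $x_{(S)}$ are the flattenings with $\pi\in\{0,2\}^d$. For a general $\pi$, let $\pi'$ be obtained by changing each $1$ to $2$. If $g$ is a kernel, then $g_{[\pi]}$ is a direct sum of certain blocks, and $g_{[\pi']}$ is the column formed by the same blocks. Applying Lemma~\ref{rho}(i) to each block gives $\rho(g_{[\pi']})\le\rho(g_{[\pi]})$. By \eqref{dyadic}, also $\|g_{[\pi']}\|_p\le C_p\|g_{[\pi]}\|_p$. Thus each piece $f^\pi$ in Theorems~\ref{main} and~\ref{Phi} can be merged with $f^{\pi'}$.
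\end{proof}

\section{Concluding remarks}

For convex $\Phi\in\mathcal O(a,b)$, the signs can be removed in the usual situations. Suppose that $\M_k$ is the tensor product or the free product of the $\M_{k,i}$, and that $f$ is centered in each variable. A change of signs in one group is then implemented by $2\E-\mathrm{id}$ for a conditional expectation $\E$. Therefore $\tau[\Phi(|\sum_{\bi}f_{\bi}|)]\simeq_d\tau[\Phi(|U(f)|)]$, and Theorem~\ref{Phi} applies to canonical decoupled $U$-statistics. This includes the case $\Phi(t)=t$.

We make no claim about undecoupled statistics when $p<1$. Kalton \cite{Ka} showed that decoupling fails in the Schatten classes in this range, so the usual transfer is not available.

The constants in Theorem~\ref{main} do not depend on the scale $\lambda$, but the decomposition does. In Theorem~\ref{Phi}, one decomposition serves all scales, at the price of a constant that depends on $a$ and $b$.

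\begin{problem}
Can the infimum in \eqref{intro1} be attained, up to a constant depending only on $d$, by one decomposition for all $\lambda>0$?
\end{problem}

Our variables are independent over the scalars and are tensored with the coefficient algebra. For $d=1$ and $p>1$, the results of \cite{JX,RW} allow independence over an arbitrary subalgebra, and do not need our approximation assumption on the $\M_{k,i}$.

\begin{problem}
Does Theorem~\ref{main} extend to groups of variables that are independent with amalgamation?
\end{problem}

\end{document}
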